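\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}

\title{Exact confidence intervals for a difference or ratio of proportions under stratified sampling, with optimality to within two counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Summary.}
The method of variance estimates recovery (MOVER) builds a confidence interval (CI) for a stratified effect from one-sample quantities. Its justification is asymptotic, and it can undercover even when the one-sample CIs are exact. For binary outcomes, we give a rule for combining the samples that preserves exactness. It returns the Clopper--Pearson CI for one sample. For the weighted risk difference and risk ratio, it guarantees each tail error for any number of strata, any sample sizes, any fixed weights and any response rates. The $p$-value is built from finite sums, with no maximization over nuisance parameters. For the difference, we expand the limits to second order, uniformly in the number of strata, when each arm of each stratum has at least three subjects. We then show that, to this order, no valid procedure improves either limit by more than two counts, where one count is the largest effect of one subject on the estimate. This allowance does not depend on the confidence level. A version for estimated weights and a bioassay example are included.

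\medskip
\noindent\textbf{Keywords:} Clopper--Pearson interval; Fieller method; Leave-one-out certificate; Mantel--Haenszel weight; MOVER; Second-order optimality; Sparse strata

\section{Introduction}

A stratified trial with a binary endpoint is usually summarized by a weighted risk difference (RD) or by a risk ratio (RR) of weighted proportions. MOVER \cite{newcombe,donner} is an attractive way to obtain a CI for such an effect, because it starts from one-sample CIs of known quality. Extending work of Yan and Su \cite{yan}, Tang \cite{tang} introduced an additive variance (AV) method and two additive CI methods (AC and AC2) for stratified samples. His main result is that they are asymptotically valid if the weights are fixed, or if the weights are smooth functions of the estimates and the effect is constant. The number of strata is fixed in this result, and nothing is guaranteed at a given sample size.

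Other work addresses these two restrictions. Qiu et al.\ \cite{qiu} justify a Wald CI for the Mantel--Haenszel (MH) RD with heterogeneous effects and many small strata, again asymptotically. Exact unconditional methods \cite{lu,sachs} guarantee coverage by maximizing over nuisance parameters, whose number grows with the number of strata. Stratified tests based on supermartingales \cite{spertus,turner} are valid in finite samples and are designed for sequential use. Melding \cite{fay} combines two exact one-sample procedures. For nonnegative observations with a common bound on their means, exact tests were recently established by Vlassis and Thomas \cite{vlassis} and by Zhu and Duchi \cite{zhu}. In a stratified trial, however, every cell has its own unknown mean.

Our aim is a combination rule under which the stratified CI inherits both the exactness and the accuracy of the one-sample CI. Theorem \ref{exact} gives guaranteed coverage for every design and recovers the Clopper--Pearson CI \cite{cp} for one sample. Theorem \ref{expand} shows that the limits correct for skewness, and that the length exceeds the Wald length by at most two counts, up to smaller terms. Theorem \ref{optimal} compares the limits with those of every valid procedure. Having the Wald length asymptotically determines a limit only up to a small fraction of the standard error, whereas Theorem \ref{optimal} works on the scale of a single observation.

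Two ideas are borrowed. Zhu and Duchi \cite{zhu} introduced a maximum of leave-one-out ratios of integrals as a $p$-value, and certified it with a minimum of two integrals. We use the same form and the same type of certificate. The new ingredient is a pair of one-sample functions from which all cell means cancel, apart from their weighted sum. The proof of Theorem \ref{optimal} follows the Neyman--Pearson argument of Bickel, Chibisov and van Zwet \cite{bcz}.

Section 2 constructs the intervals. Section 3 gives a data example, and Section 4 makes the comparison with other procedures. Proofs are in the appendix.

\section{Exact intervals under stratified sampling}

\subsection{Review of MOVER CIs}

Let $x_{sg}\sim\mathrm{Bin}(n_{sg},p_{sg})$ be independent, for strata $s=1,\ldots,S$ and groups $g=0,1$. For positive weights with $\sum_s w_s=1$, put $\tau_g=\sum_s w_sp_{sg}$ and $\tau=\tau_1-\tau_0$. Write $z_\alpha$ for the upper $\alpha$ point of the standard normal distribution $\Phi$, and $\varphi$ for its density.

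With one stratum and one-sample CIs $(l_g,u_g)$, the MOVER lower limit is
\begin{equation}\label{mover}
\hat\tau-\sqrt{(\hat\tau_1-l_1)^2+(u_0-\hat\tau_0)^2}.
\end{equation}
The AV method sums the squared distances over strata with weights $w_s^2$. The AC method first takes the weighted sum of the stratum limits in each group, computed with the critical value
$z_{\gamma/2}=z_{\alpha/2}(\sum_s w_s^2\hat\sigma_{sg}^2)^{1/2}/\sum_s w_s\hat\sigma_{sg}$, and then applies \eqref{mover}. Here $\hat\sigma_{sg}^2=\hat p_{sg}(1-\hat p_{sg})/n_{sg}$. The AC2 method reverses these two steps. Two examples show why a different rule is needed for an exact result.

\begin{example}
Let $S=1$, so that all three methods reduce to \eqref{mover}, and use $95\%$ Clopper--Pearson limits. Take $n$ subjects per group, with response rates $0.31/n$ in the treated group and $1-0.31/n$ in the control group. Then $\tau=-1+0.62/n$. With one treated responder and one control nonresponder, \eqref{mover} equals $-1+\{0.6216\ldots+o(1)\}/n$, because $2-\sqrt2(1+\log0.975)\approx0.6216$. This outcome therefore misses $\tau$ for large $n$. Its probability tends to $(0.31e^{-0.31})^2\approx0.052$, twice the nominal tail error.
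\end{example}

\begin{example}
Take equal weights, all $p_{sg}=1/2$, all $n_{sg}=m\ge2$, and let $S\to\infty$. Then $z_{\gamma/2}=O_p(S^{-1/2})$, and the Wilson limits are $\hat p_{sg}\pm z_{\gamma/2}\hat\sigma_{sg}+O(z_{\gamma/2}^2)$. The AC limits thus agree up to $O_p(S^{-1})$ with the Wald limits based on $\hat\sigma_{sg}^2$, an estimate biased by the factor $1-1/m$. The coverage tends to $2\Phi(z_{\alpha/2}\sqrt{1-1/m})-1$, which is $89\%$ for a nominal $95\%$ CI with $m=3$.
\end{example}

\subsection{Weighted difference}

Counting nonresponders in the control group makes every coefficient positive. We therefore consider $k$ independent cells $X_j\sim\mathrm{Bin}(n_j,p_j)$, with $n_j\ge1$ and $q_j=1-p_j$, and the parameter
\[
\theta=\sum_{j=1}^k c_jp_j,\qquad c_j>0,\qquad C=\sum_j c_j .
\]
For the RD, $k=2S$, both cells of stratum $s$ have coefficient $w_s$, and $\theta=\tau+1$.

For integers $0\le x\le n$ and $\lambda\ge0$, define
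\begin{equation}\label{AB}
A_{x,n}(\lambda)=\sum_{r=0}^x\frac{\binom xr}{\binom nr}\frac{\lambda^r}{r!},\qquad
B_{x,n}(\lambda)=e^{-\lambda}A_{n-x,n}(\lambda).
\end{equation}
Let $B^*_{x,n}=B_{x,n}$ for $x\ge1$, and $B^*_{0,n}=1$. The function $A_{x,n}$ is a Kummer polynomial. It is the unbiased estimate of the degree-$n$ Taylor polynomial of $e^{\lambda p}$. By Lemma \ref{logA} below, the first three terms of $\log A_{x,n}$ contain the estimate of $p$, the unbiased estimate of its variance, and that of its third cumulant. Multiplying these functions across cells adds all three quantities, whereas MOVER adds only the first two.

Given counts $x=(x_1,\ldots,x_k)$, a trial value $u\in(0,C)$ and a cell $j$ with $x_j\ge1$, remove one success from that cell and set
\begin{align}
F_j&=\int_0^\infty e^{-tu}A_{x_j-1,n_j-1}(c_jt)\prod_{i\ne j}A_{x_i,n_i}(c_it)\,dt,\label{F}\\
G_j&=\int_0^\infty e^{tu}B_{x_j-1,n_j-1}(c_jt)\prod_{i\ne j}B^*_{x_i,n_i}(c_it)\,dt.\label{G}
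\end{align}
The second integral is finite exactly when $u<C(x)=\sum_{i:x_i\ge1}c_i$. Put
\begin{equation}\label{P}
P(x;u)=\max_{j:x_j\ge1}\frac{G_j}{F_j+G_j}\quad\text{if }u<C(x),\qquad P(x;u)=1\quad\text{otherwise}.
\end{equation}
Each integrand is a polynomial with nonnegative coefficients, multiplied by $e^{-tu}$ or by $e^{-t\{C(x)-u\}}$. Both integrals are thus finite sums, since $\int_0^\infty t^re^{-tu}dt=r!/u^{r+1}$. The limits are
\[
L_\alpha(x)=\sup\{u\in(0,C):P(x;u)\le\alpha\},\qquad
U_\alpha(x)=C-L_\alpha(n_1-x_1,\ldots,n_k-x_k),
\]
with $\sup\emptyset=0$. We call $[L_{\alpha/2},U_{\alpha/2}]$ the exact additive (EA) CI for $\theta$. Subtracting 1 from both limits gives the CI for the RD.

\begin{theorem}\label{exact}
The following hold for all $k\ge1$, $n_j\ge1$, $c_j>0$, $p_j\in[0,1]$ and $\alpha\in(0,1)$.

\noindent a) $\Pr(L_\alpha>\theta)\le\alpha$ and $\Pr(U_\alpha<\theta)\le\alpha$.

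\noindent b) $P(x;u)$ is nondecreasing in $u$ and nonincreasing in each $x_j$. If $\alpha<1/2$, then $L_\alpha\le U_\alpha$.

\noindent c) If $k=1$ and $c_1=1$, then $P(x;u)=\Pr\{\mathrm{Bin}(n_1,u)\ge x\}$, so the EA CI is the Clopper--Pearson CI.
\end{theorem}

No constant effect is assumed. By conditioning, the theorem also covers random sample sizes that are independent of the responses, with weights such as the MH weights that depend only on those sizes.

To describe the limits, suppose every $n_j\ge3$. Let $\hat p_j=1-\hat q_j=x_j/n_j$ and $\hat\theta=\sum_jc_j\hat p_j$. One subject in cell $j$ changes $\hat\theta$ by $a_j=c_j/n_j$, and we call $b=\max_ja_j$ \emph{one count}. The variance $\sigma^2=\sum_jc_j^2p_jq_j/n_j$ and the third cumulant of $\hat\theta$ have the unbiased estimates
\[
\hat\sigma^2=\sum_j\frac{c_j^2\hat p_j\hat q_j}{n_j-1},\qquad
\hat\kappa=\sum_j\frac{c_j^3\hat p_j\hat q_j(\hat q_j-\hat p_j)}{(n_j-1)(n_j-2)}.
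\]
Finally, define
\[
m_L=\max_{j:x_j>0}\frac{c_j\hat q_j}{n_j-1},\qquad
m_U=\max_{j:x_j<n_j}\frac{c_j\hat p_j}{n_j-1}.
\]
Both lie in $[0,b]$.

\begin{theorem}\label{expand}
Fix $\alpha\in(0,1)$ and $K\ge1$, and write $z=z_\alpha$. There are constants $M$ and $\epsilon_0>0$, depending only on $\alpha$ and $K$, with the following property. For every design with all $n_j\ge3$, and every data set with $\sum_ja_j^2\le K\hat\sigma^2$ and $b/\hat\sigma\le\epsilon_0$,
\begin{align*}
L_\alpha&=\hat\theta-z\hat\sigma+\frac{z^2+2}{3}\,\frac{\hat\kappa}{\hat\sigma^2}-m_L+R_L,\\
U_\alpha&=\hat\theta+z\hat\sigma+\frac{z^2+2}{3}\,\frac{\hat\kappa}{\hat\sigma^2}+m_U+R_U,
\end{align*}
where $|R_L|,|R_U|\le Mb\,(b/\hat\sigma)^{1/2}$.
\end{theorem}

The skewness term moves both limits in the same direction. The length is therefore $2z\hat\sigma+m_L+m_U$, up to the remainders. For $k=1$ the formulas agree with the known expansion of the Clopper--Pearson limits \cite{thulin}.

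The condition on $\sum_ja_j^2$ is mild. Its population form $\sum_ja_j^2\le K\sigma^2$ holds whenever $n_jp_jq_j\ge1/K$ for all $j$, which allows many small strata as well as rare events. For a fixed number of cells it holds with $K=k$ as soon as $b\le\sigma$, whatever the response rates.

\subsection{CI for the ratio}

Assume $\tau_0>0$. Following Fieller's method, we test $\tau_1-\phi\tau_0\le0$ for each $\phi>0$. Give the treated responders in stratum $s$ the coefficient $w_s$, and the control nonresponders the coefficient $\phi w_s$. Let $P(\phi)$ be the value of \eqref{P} at $u=\phi$, and set $\phi_L=\sup\{\phi>0:P(\phi)\le\alpha\}$. Let $\phi_U$ be the reciprocal of the corresponding limit with the groups interchanged, where $1/0=\infty$.

\begin{corollary}\label{ratio}
For every design, $P(\phi)$ is nondecreasing in $\phi$, so the Fieller confidence set is connected. Moreover, $\Pr(\phi_L>\tau_1/\tau_0)\le\alpha$ and $\Pr(\phi_U<\tau_1/\tau_0)\le\alpha$.
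\end{corollary}

No adjustment for zero cells is required.

\subsection{Estimated weights}

Let $w(p)$ be a rule that assigns positive weights with sum one to a vector $p$ of response rates, such as the inverse variance rule. The target is the RD $\tau$ with weights $w(p)$. We use the device of Berger and Boos \cite{bb}. Let $\mathcal P$ be a confidence set for $p$ of level $1-\beta$, and let $I$ be the smallest closed interval containing the EA CIs for the RD with weights $w(p')$, $p'\in\mathcal P$.

\begin{corollary}\label{weights}
The interval $I$ covers $\tau$ with probability at least $1-\alpha-\beta$, whether or not the effect is constant.

Suppose further that $S$ and $p\in(0,1)^{2S}$ are fixed, that the fractions $n_{sg}/n$ of the total size $n$ have positive limits, and that $w$ is a fixed continuous rule. If the RD is constant across strata and $\mathcal P$ shrinks to $p$ in probability, then the limits of $I$ are $\hat\tau\pm z_{\alpha/2}\hat\sigma+o_p(n^{-1/2})$, with $\hat\tau$ and $\hat\sigma$ computed at the weights $w(\hat p)$.
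\end{corollary}

A product of Clopper--Pearson CIs, each of level $1-\beta/(2S)$, with $\beta=1/n$, shrinks as required. In the random-weight setting of \cite{tang}, a finite-sample guarantee thus costs nothing to first order.

\section{Data example}

We use the mouse bioassay analyzed in \cite{tang}.
\begin{center}
\begin{tabular}{lcccc}\hline
stratum&1&2&3&4\\\hline
control&5/79&3/87&10/90&3/82\\
treated&4/16&2/16&4/18&1/15\\\hline
\end{tabular}
\end{center}
With MH weights, $\hat\tau=0.106$, $\hat\sigma=0.049$ and $b=0.0155$. Approximate quadrature of \eqref{F} and \eqref{G} gives a $95\%$ EA CI of about $[0.016,0.224]$. The expansion in Theorem \ref{expand} gives $[0.013,0.224]$. For comparison, \cite{tang} reports $[0.013,0.198]$ for the Wald CI and $[0.029,0.216]$ for the AC CI. The EA CI is about $11\%$ longer than the AC CI and still excludes zero.

\section{Comparison with all valid procedures}

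Call a lower limit $L'$, possibly randomized, \emph{valid} if $\Pr(L'>\theta)\le\alpha$ for all response rates in the given design. A good limit excludes false values $\theta-d$, $d>0$, with high probability.

\begin{theorem}\label{optimal}
Fix $\alpha\in(0,1)$ and $K\ge1$. There are constants $M$ and $\epsilon_0>0$, depending only on $\alpha$ and $K$, with the following property. Take any design with all $n_j\ge3$, and any response rates with $\sum_ja_j^2\le K\sigma^2$ and $\epsilon=b/\sigma\le\epsilon_0$. Then every valid $L'$ satisfies
\begin{equation}\label{opt}
\Pr(L'>\theta-d)\le\Pr\bigl(L_\alpha+m_L+m_U+Mb\sqrt\epsilon>\theta-d\bigr)+M\epsilon^{3/2}
\end{equation}
for all $0<d\le K\sigma$. The corresponding statement holds for upper limits.
\end{theorem}

The competitor may be tailored to the response rates at which \eqref{opt} is evaluated, provided it remains valid. Moving a limit by one count typically changes these probabilities by an amount of order $\epsilon$, so both remainders are negligible on that scale. Since $m_L+m_U\le2b$, no valid procedure gains more than two counts to second order, at any fixed level and with any number of strata.

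Some allowance is unavoidable. For one sample, $m_L+m_U$ equals one count to leading order. This is the gap between consecutive Clopper--Pearson limits, and a randomized exact limit can fall anywhere in that gap.

\section{Discussion}

The EA CI shares the main convenience of MOVER, since each cell enters through functions of its own data. It also has the finite-sample guarantee that the AV, AC and AC2 CIs lack, and for the RD the price of this guarantee is bounded by Theorem \ref{optimal}.

The results have limits. They concern binary outcomes, so the survival endpoints in \cite{tang} are not covered. Coverage holds for cells of every size, but Theorems \ref{expand} and \ref{optimal} require three subjects per cell and are stated for the difference with fixed weights. Their constants are not made explicit, and no simulation study is reported. We do not know whether another rule of this simple kind can reduce the allowance from two counts to one for every design.

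\appendix

\section{Proof of Theorem \ref{exact} and the corollaries}

Below, a term with an inadmissible subscript is omitted. In the displayed sums such a term always has coefficient zero.

\begin{lemma}\label{onesample}
Let $n\ge1$, $0\le x\le n$, $\lambda\ge0$ and $p=1-q\in[0,1]$.

\noindent a) $A_{x-1,n-1}\le A_{x,n}\le A_{x,n-1}$ and $B_{x-1,n-1}\ge B^*_{x,n}\ge B_{x,n-1}$.

\noindent b) The ratio $A'_{x,n}/A_{x,n}$ is nonincreasing in $\lambda$ and lies in $[0,x/n]$.

\noindent c) We have
\begin{align}
\frac xn\,qA_{x-1,n-1}-\frac{n-x}n\,pA_{x,n-1}&\ge A'_{x,n}-pA_{x,n},\label{dA}\\
\frac xn\,qB_{x-1,n-1}-\frac{n-x}n\,pB_{x,n-1}&\ge-(B^*_{x,n})'-pB^*_{x,n}.\label{dB}
\end{align}
Equality holds in \eqref{dA} if $x<n$, and in \eqref{dB} if $x>0$.
\end{lemma}

\begin{proof}
The coefficient of $\lambda^r/r!$ in $A_{x,n}$ is $\mu_r=\prod_{i<r}(x-i)/(n-i)$ for $r\le x$, and zero otherwise. Comparing factors gives the first chain in (a), and also $A_{x,n}\le e^\lambda$. For $x>0$ the second chain is the first applied to $n-x$. For $x=0$ it says $B_{0,n-1}\le1$.

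The ratio in (b) is the mean of $\mu_{R+1}/\mu_R$, where $\Pr(R=r)\propto\mu_r\lambda^r/r!$. This law increases stochastically with $\lambda$, while $\mu_{r+1}/\mu_r$ is nonincreasing in $r$ and starts at $x/n$. This proves (b).

Comparison of coefficients gives
\[
nA'_{x,n}=xA_{x-1,n-1},\qquad
xA_{x-1,n-1}+(n-x)A_{x,n-1}=nA_{x,n}\quad(x<n).
\]
These identities give equality in \eqref{dA} for $x<n$. For $x=n$, its left side is $qA'_{n,n}\ge A'_{n,n}-pA_{n,n}$ by (b). For $x>0$, apply the equality case of \eqref{dA} to $(n-x,q)$ in place of $(x,p)$ and multiply by $-e^{-\lambda}$. This gives equality in \eqref{dB}. For $x=0$, \eqref{dB} reads $-pB_{0,n-1}\ge-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
As $u$ increases, $F_j$ decreases and $G_j$ increases. Hence $P(x;u)$ is nondecreasing in $u$.

For $x_j<n_j$, let $F^j(x)$ and $G^j(x)$ be the integrals \eqref{F} and \eqref{G} with $j$th factors $A_{x_j,n_j-1}$ and $B_{x_j,n_j-1}$. Thus $F_j=F^j(x-e_j)$ and $G_j=G^j(x-e_j)$, where $e_j$ is the $j$th unit vector. Also put
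\[
F(x)=\int_0^\infty e^{-tu}\prod_iA_{x_i,n_i}(c_it)\,dt,\qquad
G(x)=\int_0^\infty e^{tu}\prod_iB^*_{x_i,n_i}(c_it)\,dt.
\]
All the $F$ integrals are finite, and the $G$ integrals may be infinite. By Lemma \ref{onesample}a,
\begin{equation}\label{interlace}
F^j(x-e_j)\le F(x)\le F^j(x),\qquad G^j(x-e_j)\ge G(x)\ge G^j(x).
\end{equation}

(a) By reflection it suffices to treat $L_\alpha$. If $\theta=0$, then $X=0$ and $L_\alpha=0$. If $\theta=C$, there is nothing to prove. Otherwise take $u=\theta$. By monotonicity in $u$, it suffices to show $\Pr\{P(X;\theta)\le\alpha\}\le\alpha$.

For finite functions $h=(h^1,\ldots,h^k)$, define
\[
Dh(x)=\sum_j\frac{c_j}{n_j}\bigl\{x_jq_j\,h^j(x-e_j)-(n_j-x_j)p_j\,h^j(x)\bigr\}.
\]
Since $(y+1)q_j\Pr(X_j=y+1)=(n_j-y)p_j\Pr(X_j=y)$, independence gives $\E\,Dh(X)=0$.

Write $DF$ and $DG$ for $D$ applied to $(F^j)$ and $(G^j)$. Insert \eqref{dA} under the integral. Because $\sum_jc_jp_j=\theta$, the product rule gives
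\begin{equation}\label{DF}
DF(x)\ge\int_0^\infty\frac{d}{dt}\Bigl\{e^{-t\theta}\prod_iA_{x_i,n_i}(c_it)\Bigr\}dt=-1.
\end{equation}
This is the step at which the individual $p_j$ disappear. If $\theta<C(x)$, all the $G$ integrals in $DG(x)$ are finite, and \eqref{dB} similarly gives
\begin{equation}\label{DG}
DG(x)\ge-\int_0^\infty\frac{d}{dt}\Bigl\{e^{t\theta}\prod_iB^*_{x_i,n_i}(c_it)\Bigr\}dt=1.
\end{equation}

Now choose $h^j=\min\{\alpha F^j,(1-\alpha)G^j\}$. Fix $x$, and let $\eta=\min\{\alpha,(1-\alpha)G(x)/F(x)\}$. We claim that
\begin{equation}\label{claim}
h^j(x-e_j)\ge\eta F^j(x-e_j),\qquad h^j(x)\le\eta F^j(x).
\end{equation}
The first inequality follows from $\alpha\ge\eta$ and
\[
(1-\alpha)G^j(x-e_j)\ge(1-\alpha)G(x)\ge\eta F(x)\ge\eta F^j(x-e_j).
\]
The second is clear if $\eta=\alpha$. Otherwise,
\[
(1-\alpha)G^j(x)\le(1-\alpha)G(x)=\eta F(x)\le\eta F^j(x).
\]
By \eqref{claim} and \eqref{DF}, $Dh(x)\ge\eta\,DF(x)\ge-\alpha$ for every $x$.

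If $P(x;\theta)\le\alpha$, then $\theta<C(x)$ and $h^j(x-e_j)=(1-\alpha)G^j(x-e_j)$ whenever $x_j\ge1$. Since always $h^j(x)\le(1-\alpha)G^j(x)$, \eqref{DG} gives $Dh(x)\ge1-\alpha$. In all cases, therefore,
\[
Dh(x)\ge1\{P(x;\theta)\le\alpha\}-\alpha .
\]
Taking expectations proves (a).

(b) Assume $u<C(x)$, since otherwise $P(x;u)=1$ and the two comparisons below are trivial. By \eqref{interlace}, $P(x;u)\ge G(x)/\{F(x)+G(x)\}$.

Replace $x$ by $x+e_l$. For $j\ne l$, Lemma \ref{onesample}a shows that $F_j$ cannot decrease and $G_j$ cannot increase. The new ratio for $j=l$ is $G^l(x)/\{F^l(x)+G^l(x)\}$, which is at most $G(x)/\{F(x)+G(x)\}$. Hence $P(x+e_l;u)\le P(x;u)$.

Next, let $\tilde F,\tilde G$ be the integrals $F,G$ for the reflected counts at the value $C-u$, and let $\tilde P$ be the reflected $p$-value. Since $B\le B^*$, we have $\tilde F\le G$ and $\tilde G\ge F$. Thus $P(x;u)+\tilde P\ge1$. If $L_\alpha>U_\alpha$, both terms would be at most $\alpha$ for $u$ strictly between the limits, which is impossible when $\alpha<1/2$.

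(c) Let $x\ge1$, $p_1=u$, and let $\pi$ be the mass function of $X_1$. By the equality cases of Lemma \ref{onesample}c, $DF(y)=-1$ for $y<n_1$ and $DG(y)=1$ for $y>0$. Sum $\pi(y)DF(y)$ over $y<x$, and $\pi(y)DG(y)$ over $y\ge x$. Both sums telescope. With $\omega=\pi(x)xq_1/n_1$, they give $\omega F_1=\Pr(X_1<x)$ and $\omega G_1=\Pr(X_1\ge x)$. The case $x=0$ is immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
Write $e^{\pm t\phi}=\prod_se^{\pm\phi w_st}$, and attach these factors to the control cells, with $\lambda=\phi w_st$. In $F_j$, each control factor becomes $e^{-\lambda}A(\lambda)$, which is nonincreasing because $A'\le A$. In $G_j$, it becomes a polynomial $A(\lambda)$ or $e^\lambda$, which is nondecreasing. Hence $P(\phi)$ is nondecreasing.

If $\tau_1>0$, then at $\phi=\tau_1/\tau_0$ we have $\theta=\tau_1+\phi(1-\tau_0)=\phi$. The proof of Theorem \ref{exact}a gives $\Pr\{P(\phi)\le\alpha\}\le\alpha$, which bounds the error of $\phi_L$. Interchanging the groups treats $\phi_U$. If $\tau_1=0$, no treated subject responds. Then $C(x)\le\phi$ for every $\phi$, so $\phi_L=0$ and neither limit errs.
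\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
If $p\in\mathcal P$, then $I$ contains the EA CI with the nonrandom weights $w(p)$. This proves the coverage bound.

Under the further assumptions, with probability tending to one, Theorem \ref{expand} applies with $K=2S$ to all $w\in w(\mathcal P)$. The limits are $\hat\tau(w)\pm z_{\alpha/2}\hat\sigma(w)+O_p(1/n)$, uniformly in these $w$. Put $\hat w=w(\hat p)$. Then $w-\hat w\to0$ and $\hat\sigma(w)/\hat\sigma(\hat w)\to1$ uniformly, in probability. Since both weight vectors sum to one,
\[
\hat\tau(w)-\hat\tau(\hat w)=\sum_s(w_s-\hat w_s)(\hat p_{s1}-\hat p_{s0}-\tau)=o_p(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{expand}}

For one cell with $n\ge3$, write $\hat p=x/n=1-\hat q$, $f=\hat p\hat q$, $\Delta=\hat q-\hat p$ and $v=\lambda/n$, and set
\[
Q(\lambda)=\hat p\lambda-\frac{f\lambda^2}{2(n-1)}+\frac{f\Delta\lambda^3}{3(n-1)(n-2)}.
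\]

\begin{lemma}\label{logA}
For $0\le v\le1/32$, with absolute implied constants,
\[
\log A_{x,n}(\lambda)=Q(\lambda)+O\{(nf+1)v^{7/2}\},\qquad
\log B_{x,n}(\lambda)=Q(-\lambda)+O\{(nf+1)v^{7/2}\}.
\]
\end{lemma}

\begin{proof}
The recursion $(n-r)\mu_{r+1}=(x-r)\mu_r$ shows that $A=A_{x,n}$ solves $\lambda A''-(n+\lambda)A'+xA=0$. Therefore $g=\hat p-A'/A$, which lies in $[0,\hat p]$, satisfies
\[
\lambda g'=ng-\lambda(f-\Delta g-g^2).
\]
For $\lambda\le\lambda_0=n/16$, the polynomial
\[
g_2=\hat p-Q'=\frac{f\lambda}{n-1}-\frac{f\Delta\lambda^2}{(n-1)(n-2)}
\]
satisfies the same equation up to $O(\lambda fv^2)$, and $|g_2|\le1$. The difference $H=g-g_2$ thus obeys
\[
\lambda H'=\{n+\lambda(\Delta+g+g_2)\}H+O(\lambda fv^2).
\]
Since $|\Delta+g|\le1$, the coefficient of $H$ is at least $N=7n/8$, and $N>5/2$. Solve this linear equation backwards from $\lambda_0$, where $|H|\le2$. Using $(s/n)^2\le(s/n)^{3/2}$ for $s\le\lambda_0$, we obtain
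\[
|H(\lambda)|\le2(16v)^N+O(f)\int_\lambda^\infty\Bigl(\frac sn\Bigr)^{3/2}\Bigl(\frac\lambda s\Bigr)^Nds
=2(16v)^N+O\Bigl(\frac{fnv^{5/2}}{N-5/2}\Bigr).
\]
Here $n/(N-5/2)\le24$. For $v\le1/32$ we also have $(16v)^N\le2^{-N}(32v)^{5/2}=O(v^{5/2}/n)$. Hence $H=O\{(f+1/n)v^{5/2}\}$. Integrating $(\log A-Q)'=-H$ from zero proves the first formula. The second is the first applied to $n-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expand}]
By reflection it suffices to treat $L_\alpha$. Put $\epsilon=b/\hat\sigma$ and $\gamma=\hat\kappa/\hat\sigma^3$, so that $|\gamma|\le3\epsilon$. Implied constants depend only on $\alpha$ and $K$, and $\epsilon$ is taken small. Let $u=\hat\theta-y\hat\sigma$ with $|y|\le|z|+1$. Termwise comparison shows that $\hat\theta$ and $C(x)-\hat\theta$ are both at least $\hat\sigma^2/b=\hat\sigma/\epsilon$. Thus $0<u<C(x)$.

Removing one success from a cell lowers $\hat p$ by $\hat q/(n-1)$. If $n\ge4$, it changes the quadratic and cubic coefficients of $Q$ by $O(n^{-2})$ and $O(n^{-3})$. So for small $v$, Lemma \ref{logA} gives
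\[
\log A_{x-1,n-1}(\lambda)=Q(\lambda)-\frac{\hat q\lambda}{n-1}+O\{v^2+(nf+1)v^{7/2}\}.
\]
For $n=3$ the same formula follows from $\log A_{x-1,2}(\lambda)=(x-1)\lambda/2+O(\lambda^2)$. Likewise, $\log B_{x-1,n-1}(\lambda)$ has this expansion with $-\lambda$ in place of $\lambda$ in the two main terms. The factor $B^*_{0,n}=1$ equals $e^{Q(-\lambda)}$ exactly.

Substitute $t=s/\hat\sigma$ in \eqref{F} and \eqref{G}, and let $0\le s\le s_0=\epsilon^{-1/4}$. Then $v_i=a_is/\hat\sigma\le\epsilon s$. Since $\sum_ia_i^2n_if_i\le\hat\sigma^2$,
\[
\sum_i(n_if_i+1)v_i^{7/2}\le(1+K)\epsilon^{3/2}s^{7/2}.
\]
Put $y_j=y-c_j\hat q_j/\{(n_j-1)\hat\sigma\}$. The logarithms of the integrands of $F_j$ and $G_j$ are, with the upper and lower signs respectively,
\begin{equation}\label{logint}
\pm y_js-\frac{s^2}2\pm\frac{\gamma s^3}3+O\{\epsilon^{3/2}(s^2+s^{7/2})\}.
\end{equation}
The last two terms tend to zero uniformly on $[0,s_0]$ as $\epsilon\to0$.

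By Lemma \ref{onesample}b, both logarithms are concave on $[0,\infty)$. They vanish at zero, and by \eqref{logint} they are at most $-s_0^2/4$ at $s_0$. They are therefore at most $-ss_0/4$ for $s\ge s_0$, and that range contributes $O(e^{-s_0^2/4})$ to the integrals in $s$. Expanding the exponential on $[0,s_0]$ now gives
\begin{align*}
\hat\sigma F_j&=\int_0^\infty e^{y_js-s^2/2}(1+\gamma s^3/3)\,ds+O(\epsilon^{3/2}),\\
\hat\sigma G_j&=\int_{-\infty}^0e^{y_js-s^2/2}(1+\gamma s^3/3)\,ds+O(\epsilon^{3/2}).
\end{align*}
If $Z\sim N(y_j,1)$, then $\E(Z^3;Z<0)=\Phi(-y_j)\,\E Z^3-(y_j^2+2)\varphi(y_j)$. Hence, uniformly in $j$,
\[
\frac{G_j}{F_j+G_j}=\Phi(-y_j)-\frac\gamma3(y_j^2+2)\varphi(y_j)+O(\epsilon^{3/2}).
\]
Since $y_j=y+O(\epsilon)$, maximizing over $j$ yields
\[
P(x;u)=\Phi\Bigl(-y+\frac{m_L}{\hat\sigma}-\frac\gamma3(y^2+2)\Bigr)+O(\epsilon^{3/2}).
\]
The monotone function $P(x;u)$ therefore crosses $\alpha$ at $y=z+m_L/\hat\sigma-\gamma(z^2+2)/3+O(\epsilon^{3/2})$. This is the stated formula, because $\hat\sigma\epsilon^{3/2}=b\sqrt\epsilon$.
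\end{proof}

\section{Proof of Theorem \ref{optimal}}

We compare $L'$ with $U_{1-\alpha}$, which is a lower limit whose error is at least $\alpha$ by Theorem \ref{exact}. Write $z=z_\alpha$. Implied constants depend only on $\alpha$ and $K$, and $\epsilon=b/\sigma$ is taken small.

\medskip\noindent\emph{A null distribution.}
Multiply the odds in cell $j$ by $e^{-ta_j}$, leaving $p_j\in\{0,1\}$ unchanged. Denote the resulting mean and variance of $\hat\theta$ by $\theta(t)$ and $\sigma^2(t)$. Then $\theta'(t)=-\sigma^2(t)$ and $|(\log\sigma^2)'(t)|\le b$. Hence $\sigma^2(t)=\sigma^2\{1+O(\epsilon)\}$ on $[0,2K/\sigma]$, and some $t$ in this interval has $\theta(t)=\theta_0:=\theta-d$. Write $\Pr_0$ and $\E_0$ for this distribution. The likelihood ratio of the true distribution to $\Pr_0$ is
\[
\Lambda=e^{t(\hat\theta-\theta_0)}\big/\E_0e^{t(\hat\theta-\theta_0)}.
\]
Let $\Lambda_0$ be its value at $\hat\theta=\theta_0+z\sigma$. By Jensen's inequality, $\Lambda_0\le e^{2K|z|}$.

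\medskip\noindent\emph{Concentration of $\hat\sigma^2$.}
We have $\hat\sigma^2=\sum_ja_j^2n_jT_j$, where $T_j$ is the $U$-statistic with kernel $(Y-Y')^2/2$ formed from the binary responses in cell $j$. As in Hoeffding \cite[Section 5]{hoeffding}, average over the ways of splitting each cell into $\lfloor n_j/2\rfloor$ disjoint pairs. This represents $\hat\sigma^2$ as an average of sums of independent terms in $[0,3b^2/2]$, each sum having mean $\E\hat\sigma^2$ and variance at most $(3/2)b^2\E\hat\sigma^2$. By convexity of the exponential function, Bernstein's bound for these sums applies to $\hat\sigma^2$. Thus the event
\[
\mathcal E=\{|\hat\sigma^2-\sigma^2|\le\epsilon^{3/4}\sigma^2\}
\]
fails with probability at most $2\exp(-c\,\epsilon^{-1/2})$ under either distribution, for an absolute constant $c>0$.

On $\mathcal E$, Theorem \ref{expand} applies with constant $2K$ at the levels $\alpha$ and $1-\alpha$. Since $z_{1-\alpha}=-z$, it gives
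\begin{equation}\label{gap}
U_{1-\alpha}=L_\alpha+m_L+m_U+O(b\sqrt\epsilon),\qquad
U_{1-\alpha}=\hat\theta-z\sigma+O(\epsilon^{3/4}\sigma).
\end{equation}

\medskip\noindent\emph{Comparison of tests.}
Let $\psi'=\Pr(L'>\theta_0\mid X)$ and $\psi=1\{U_{1-\alpha}\ge\theta_0\}$. Validity of $L'$ gives $\E_0\psi'\le\alpha$, and Theorem \ref{exact}a gives $\E_0\psi\ge\alpha$. Therefore
\[
\E(\psi'-\psi)\le\E_0\{(\Lambda-\Lambda_0)(\psi'-\psi)\}
\le\E_0\bigl[\,|\Lambda-\Lambda_0|\,;\ \psi\ne1\{\Lambda>\Lambda_0\}\bigr].
\]
The complement of $\mathcal E$ contributes at most $\Pr(\mathcal E^c)+\Lambda_0\Pr_0(\mathcal E^c)=O(\epsilon^{3/2})$.

On $\mathcal E$, the second part of \eqref{gap} shows that the two indicators can differ only if $|\hat\theta-\theta_0-z\sigma|=O(\epsilon^{3/4}\sigma)$. On that event $|\Lambda-\Lambda_0|=O(\epsilon^{3/4})$. Its $\Pr_0$-probability is also $O(\epsilon^{3/4})$. Indeed, $\hat\theta-\theta_0$ is a sum of independent centered terms bounded by $b$, so the Berry--Esseen theorem gives a normal approximation with error $O(\epsilon)$. Consequently,
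\[
\Pr(L'>\theta_0)\le\Pr(U_{1-\alpha}\ge\theta_0)+O(\epsilon^{3/2}).
\]
The first part of \eqref{gap} and the bound on $\Pr(\mathcal E^c)$ now give \eqref{opt}. The statement for upper limits follows by reflection. \qed

\end{document}
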